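\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Characters, Extensions and the Diversity of Whitehead Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

By work of Shelah \cite{Sh}, a non-free Whitehead group of cardinality
$\aleph_1$ exists exactly when some ladder system on a stationary subset of
$\omega_1$ satisfies $2$-uniformization. Eklof, Mekler and Shelah \cite{EMS}
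used this connection to settle a problem from \cite{EM}:
\begin{itemize}
\item Among groups of cardinality $\aleph_1$, can the Whitehead groups
coincide with the strongly $\aleph_1$-free groups?
\end{itemize}
They cannot, by the main theorem of that paper, \cite[Theorem 1]{EMS}. (The
other problem studied there has since been solved by Po\'or and Shelah
\cite{PS}, and is not treated here.) Our purpose is to give a short proof of
the whole theorem, starting from textbook facts.

\begin{theorem}[Eklof, Mekler, Shelah]
\label{main}
Each of the following statements implies the others.

\noindent (a) Some $\aleph_1$-separable Whitehead group $A$ of cardinality
$\aleph_1$ has $\Gamma(A)=1$.

\noindent (b) Some strongly $\aleph_1$-free Whitehead group $A$ of cardinality
$\aleph_1$ has $\Gamma(A)=1$.

\noindent (c) Some Whitehead group $A$ of cardinality $\aleph_1$ has
$\Gamma(A)=1$.

\noindent (d) Some Whitehead group of cardinality $\aleph_1$ fails to be
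strongly $\aleph_1$-free.

\noindent (e) Some ladder system on $\lim(\omega_1)$ satisfies
$2$-uniformization.
\end{theorem}

The central implication is from (c) to (d). In \cite{EMS} one first obtains
(e). Three lemmas then make the ladders tree-like, increase the number of
colors, and solve a system of congruences, and the group is built from
infinitely many ladder systems with matching primes. We use no
uniformization for this implication. Instead we stack $\omega$ copies of the
given group by successive extensions, so that the Whitehead property is
inherited automatically. This proves somewhat more.

\begin{theorem}
\label{stack}
Let $A$ be an $\aleph_1$-free group of cardinality $\aleph_1$ with
$\Gamma(A)=1$. Then $A$ embeds in a group $G$ of cardinality $\aleph_1$ which
is not strongly $\aleph_1$-free, and which satisfies $\Ext(G,M)=0$ for every
group $M$ with $\Ext(A,M)=0$.
\end{theorem}

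The other difficult implication is from (c) to (e). It is sketched in
\cite{EMS} as a modification of \cite[Theorem XII.3.1]{EM}. The simplest
earlier proof of the latter that we know is that of Eklof and Shelah
\cite[Appendix]{ES}, which works with explicit presentations and divides into
cases and subcases, supported by combinatorial lemmas. We replace that
analysis by the observation that a non-free subgroup of $\Q^r$ is not discrete
in $\R^r$. The resulting Lemma~\ref{char} treats all ranks and all primes at
once, and it also supplies the one fact about countable groups needed for
Theorem~\ref{stack}.

Several ideas are borrowed. Coding a coloring into an extension and reading it
off from a splitting is Shelah's plan \cite{Sh}, and a decoding which tolerates
small errors occurs in \cite[\S2]{EMS}. The description of Whitehead groups by
characters is classical (cf.\ \cite{D}), and extending a character one element
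at a time is a usual way to construct Kronecker sets (cf.\ \cite{GH}). The
group of \cite[Theorem 7]{EMS} also has $\omega$ layers and is shown not to be
strongly $\aleph_1$-free by an induction of length $\omega_1$. The proof of (a)
from (e) is the standard one (cf.\ \cite[\S XII.3]{EM}), included for
completeness.

\section*{Preliminaries}

All groups are abelian. A group $A$ is {\em Whitehead} if $\Ext(A,\Z)=0$, and
{\em $\aleph_1$-free} if its countable subgroups are free. It is {\em strongly
$\aleph_1$-free} (respectively, {\em $\aleph_1$-separable}) if each countable
subset lies in a countable free subgroup $B$ such that $A/B$ is
$\aleph_1$-free (respectively, $B$ is a direct summand of $A$). Allowing
uncountable free $B$ gives the same notions, since $B$ can be replaced by a
countable summand containing the subset.

A {\em filtration} of $A$ is a continuous increasing chain
$\langle A_\alpha:\alpha<\omega_1\rangle$ of countable subgroups with union
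$A$. For an $\aleph_1$-free group of cardinality $\aleph_1$, $\Gamma(A)=1$
means that in some filtration $A_{\delta+1}/A_\delta$ is non-free for all
$\delta$ in the set $\lim(\omega_1)$ of countable limit ordinals. The limit
$\delta$ for which $A/A_\delta$ is torsion-free form a closed unbounded set.
Keeping only these terms and renumbering, we get a filtration such that
\begin{equation}
\label{filt}
A_{\alpha+1}/A_\alpha \text{ is torsion-free and not free, for every }
\alpha<\omega_1 .
\end{equation}

A {\em ladder system} $\eta$ on $\lim(\omega_1)$ assigns to each
$\delta\in\lim(\omega_1)$ a strictly increasing cofinal map
$\eta_\delta\colon\omega\to\delta$. It {\em satisfies $2$-uniformization} if
for every family of maps $c_\delta\colon\omega\to2$ there is
$f\colon\omega_1\to2$ such that, for each $\delta$, we have
$f(\eta_\delta(n))=c_\delta(n)$ for all large $n$.

A {\em character} of $A$ is a homomorphism into $\T=\R/\Z$. It {\em lifts} if
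it is the reduction of a homomorphism $A\to\R$. Characters of subgroups always
extend, because $\T$ is divisible. If $A$ is torsion-free we write $\Q A$ for
$\Q\otimes A\supseteq A$, and we identify a homomorphism $A\to\R$ with its
$\Q$-linear extension to $\Q A$. The exact sequences for $\Hom$ and $\Ext$ show
that the condition $\Ext(A,M)=0$ passes to subgroups of $A$, and give two
descriptions of $\Ext$:
\begin{itemize}
\item[(E1)] $\Ext(A,\Z)$ is the group of characters of $A$ modulo those which
lift.
\item[(E2)] If $A=F/K$ with $F$ free, then $\Ext(A,M)$ is $\Hom(K,M)$ modulo
the homomorphisms which extend to $F$.
\end{itemize}
We also use Pontryagin's criterion \cite[Theorem 19.1]{F}, that a countable
torsion-free group is free if its subgroups of finite rank are free, and the
fact that discrete subgroups of $\R^r$ are free.

\begin{lemma}
\label{char}
Let $B\subseteq C$ be countable torsion-free groups such that $C/B$ is
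torsion-free and not free. Then there are $z_n\in C$ and $b_n\in\Q B$
$(n\in\omega)$ such that:

\noindent (i) $\psi(z_n)-\psi(b_n)\to0$ for every homomorphism
$\psi\colon C\to\R$;

\noindent (ii) for any $\tau_n\in\T$ $(n\in\omega)$, every character of $B$
extends to a character $\chi$ of $C$ with $\chi(z_n)-\tau_n\to0$.
\end{lemma}

\proof
Write $\Q C=\Q B\oplus W$ and let $p$ be the projection onto $W$. As $C/B$ is
torsion-free, $p(C)\cong C/B$. By Pontryagin's criterion $p(C)$ has a non-free
subgroup $D$ of finite rank. Identify $\Q D$ with $\Q^r\subseteq\R^r$. Then $D$
is not discrete, so it has arbitrarily short non-zero elements. On the other
hand, each finitely generated subgroup of $D$ is discrete, since its elements
have a common denominator. Choosing each term short enough, we therefore get a
sequence $d_n\to0$ in $D$ with
\[
kd_n\notin\langle d_j:j<n\rangle \qquad (1\le k\le n+1).
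\]
Take $z_n\in C$ with $p(z_n)=d_n$ and put $b_n=z_n-d_n\in\Q B$. On $\Q^r$ any
$\psi$ is a linear form with real coefficients, so $\psi(d_n)\to0$. This is (i).

For (ii), suppose that $\chi$ has been defined on
$B_n=B+\langle z_j:j<n\rangle$. The order $k$ of $z_n$ modulo $B_n$ exceeds
$n+1$. If $k$ is infinite, we may give $\chi(z_n)$ any value. If not, we may
give it any value $\tau$ with $k\tau=\chi(kz_n)$, and these are $k$ equally
spaced points of $\T$. In either case choose $\chi(z_n)$ within $1/(n+1)$ of
$\tau_n$. Finally extend $\chi$ from $\bigcup_nB_n$ to $C$.
\fin

The case $B=0$ yields two classical facts, the second of which is Stein's
theorem \cite{St}.

\begin{corollary}
\label{stein}
If $C$ is countable, torsion-free and not free, then $\Ext(C,\Z)$ has an
element of infinite order. Every Whitehead group is $\aleph_1$-free.
\end{corollary}

\proof
Take $B=0$, so that $b_n=0$, and choose $\chi$ with $\chi(z_n)\to\sqrt2+\Z$.
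For an integer $k\ne0$, $k\chi(z_n)$ does not tend to $0$, so by (i) $k\chi$
does not lift. Now apply (E1). A countable subgroup of a Whitehead group is
Whitehead, hence torsion-free (as $\Ext(\Z/k\Z,\Z)\neq0$ for $k>1$), and hence
free.
\fin

\section{Stacking Copies of a Group}

In this section we prove Theorem~\ref{stack}. The relations of each copy of
$A$ will be twisted by elements of the earlier copies. The effect is that a
homomorphism into $\Z$ which vanishes on stage $\alpha$ of every copy must
vanish on stage $\alpha+1$ of every copy. For a group $F$, we write $F[t]$ for
the direct sum of copies $Ft^m$ $(m\in\omega)$ of $F$, and regard its elements
as polynomials, with $\deg0=-\infty$.

\medskip
\noindent{\sc Proof of Theorem \ref{stack}. }
Fix a filtration satisfying (\ref{filt}). Let $F$ be the free group on the set
$A$, let $K$ be the kernel of the natural map $F\to A$, let $F_\alpha\subseteq F$
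be the free group on the set $A_\alpha$, and put $K_\alpha=K\cap F_\alpha$.
Since $K_{\alpha+1}/K_\alpha$ embeds in the free group $F_{\alpha+1}/F_\alpha$,
we can write $K_{\alpha+1}=K_\alpha\oplus L_\alpha$. Then
$K=K_0\oplus\bigoplus_{\alpha<\omega_1}L_\alpha$, and
\[
0\to L_\alpha\to F_{\alpha+1}/F_\alpha\to A_{\alpha+1}/A_\alpha\to0
\]
is exact. By Corollary~\ref{stein} and (E2) there is a homomorphism
$\varphi_\alpha\colon L_\alpha\to\Z$ such that
\begin{itemize}
\item[$(*)$] for no integer $s\neq0$ does $s\varphi_\alpha$ extend to a
homomorphism $F_{\alpha+1}\to\Z$ vanishing on $F_\alpha$.
\end{itemize}

List the countable group $F_{\alpha+1}[t]$ as $\{g_{\alpha,m}:m\in\omega\}$.
By inserting zeros in the list we arrange that $\deg g_{\alpha,m}<m$. Define a
homomorphism $\rho\colon K[t]\to F[t]$ by
\[
\rho(kt^m)=
\begin{cases}
kt^m & \text{if } k\in K_0,\\
kt^m-\varphi_\alpha(k)\,g_{\alpha,m} & \text{if } k\in L_\alpha,
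\end{cases}
\]
and let $G=F[t]/\rho(K[t])$. The map $\rho$ preserves leading terms. So it is
injective, and its image meets $F$ exactly in $K$. Thus $A$ embeds in $G$, and
$|G|=\aleph_1$.

Suppose that $\Ext(A,M)=0$. To show that $\Ext(G,M)=0$ we must, by (E2), write
a given homomorphism $u\colon K[t]\to M$ as $v\rho$ with $v\colon F[t]\to M$.
If $v$ has been defined in degrees less than $m$, then
\[
kt^m\longmapsto u(kt^m)+v\bigl(kt^m-\rho(kt^m)\bigr)
\]
is a homomorphism $Kt^m\to M$. It extends to $Ft^m$ because $\Ext(A,M)=0$.
Taking such an extension as $v$ in degree $m$, for each $m$ in turn, gives
$v\rho=u$. (This is the countable case of Eklof's lemma on transfinite
extensions.)

Now let $B$ be a subgroup of $G$ which contains the image of the countable
group $F_0[t]$, and suppose that $G/B$ is $\aleph_1$-free. We show that $B=G$,
so that $G$ is not strongly $\aleph_1$-free. Let $h\colon F[t]\to G/B$ be the
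canonical map. If $h\ne0$, then by continuity of the chain there is $\alpha$
such that $h$ vanishes on $F_\alpha[t]$ but not on $F_{\alpha+1}[t]$. The
countable group $h(F_{\alpha+1}[t])$ is free. Composing $h$ with one of its
coordinate maps gives a non-zero homomorphism
$\lambda\colon F_{\alpha+1}[t]\to\Z$ which vanishes on $F_\alpha[t]$ and on
$\rho(L_\alpha[t])$. Choose $m$ with $s=\lambda(g_{\alpha,m})\ne0$. Then
\[
\lambda(kt^m)=s\varphi_\alpha(k)\qquad(k\in L_\alpha),
\]
so the map $x\mapsto\lambda(xt^m)$ on $F_{\alpha+1}$ contradicts $(*)$.
\fin

\section{Ladder Systems}

It remains to connect the groups with uniformization. In the first direction,
we record a coloring in a character and recover it from a lifting.

\begin{theorem}
\label{unif}
If $A$ is a Whitehead group of cardinality $\aleph_1$ and $\Gamma(A)=1$, then
some ladder system on $\lim(\omega_1)$ satisfies $2$-uniformization.
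\end{theorem}

\proof
Fix a filtration satisfying (\ref{filt}). For each limit $\delta$, let
$z_{\delta,n}\in A_{\delta+1}$ and $b_{\delta,n}\in\Q A_\delta$ be given by
Lemma~\ref{char} for the pair $A_\delta\subseteq A_{\delta+1}$.

Choose $\pi\colon\omega_1\to\Q A$ which maps each block
$[\gamma,\gamma+\omega)$, where $\gamma$ is zero or a limit, onto
$\Q A_{\gamma+\omega}$, taking every value infinitely often. For all large
$\alpha<\delta$ we have $b_{\delta,n}\in\Q A_\alpha$, and then $b_{\delta,n}$
has a preimage between $\alpha$ and $\alpha+\omega\le\delta$. So its preimages
below $\delta$ are cofinal in $\delta$, and we can choose a ladder system $\eta$
with
\[
\pi(\eta_\delta(n))=b_{\delta,n}\qquad\text{for all $\delta$ and $n$.}
\]

Let maps $c_\delta\colon\omega\to2$ be given. Build a character $\chi$ of $A$
by recursion along the filtration. In passing from $A_\delta$ to
$A_{\delta+1}$ for a limit $\delta$, use Lemma~\ref{char}(ii) to ensure that
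$\chi(z_{\delta,n})-c_\delta(n)/2\to0$ in $\T$. At other successor steps extend
arbitrarily, and at limits take unions. By (E1), $\chi$ lifts to some
$\psi\colon A\to\R$. By Lemma~\ref{char}(i), for each limit $\delta$,
\[
\psi(b_{\delta,n})-c_\delta(n)/2\to0\pmod\Z .
\]
Put $f(\nu)=0$ if $\psi(\pi(\nu))$ is within $1/4$ of an integer, and
$f(\nu)=1$ otherwise. Then $f(\eta_\delta(n))=c_\delta(n)$ for all large $n$.
\fin

For the converse, let $\eta$ be any ladder system on $\lim(\omega_1)$. Let
$A(\eta)$ be the group with generators $x_\nu$ and $y_{\delta,n}$
($\nu<\omega_1$, $\delta\in\lim(\omega_1)$, $n\in\omega$) and relators
\[
w_{\delta,n}=2y_{\delta,n+1}-y_{\delta,n}-x_{\eta_\delta(n)} .
\]
Once values in some group have been assigned to the $x_\nu$ and to
$y_{\delta,N}$, we can choose values for $y_{\delta,N-1},\dots,y_{\delta,0}$ in
turn so that the $w_{\delta,n}$ with $n<N$ take any prescribed values. We call
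this {\em solving backwards}.

\begin{proposition}
\label{ladder}
The group $A=A(\eta)$ is $\aleph_1$-separable of cardinality $\aleph_1$, and
$\Gamma(A)=1$. If $\eta$ satisfies $2$-uniformization, then $A$ is Whitehead.
\end{proposition}

\proof
Let $P_\alpha$ be the group presented by the generators and relators with
$\nu,\delta<\alpha$. The natural images $A_\alpha$ of the $P_\alpha$ form a
filtration of $A$.

Each $P_\alpha$ is free. Indeed, the countably many ladders involved have
pairwise finite intersections, so they have pairwise disjoint tails
$\{\eta_\delta(n):n\ge n_\delta\}$. Use $w_{\delta,n}$ to eliminate the generator
$x_{\eta_\delta(n)}$ when $n\ge n_\delta$, and then $y_{\delta,n}$ when
$n<n_\delta$. No relators remain.

If $\alpha$ is a successor, then $P_\alpha\to A$ has a left inverse: fix the
generators of $P_\alpha$, send $x_\nu$ to $0$ when $\nu\ge\alpha$, send
$y_{\delta,n}$ to $0$ when $\eta_\delta(n)\ge\alpha$, and solve backwards for
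each $\delta>\alpha$. So $A_\alpha$ is then a free summand, and $A$ is
$\aleph_1$-separable.

For a limit $\delta$ we have $y_{\delta,0}\equiv2^ny_{\delta,n}\pmod{A_\delta}$
for all $n$. Also $y_{\delta,0}\notin A_\delta$, as is seen from the
homomorphism $A\to\Q$ which sends $y_{\delta,n}$ to $2^{-n}$ $(n\in\omega)$ and
all other generators to $0$. Hence $A_{\delta+1}/A_\delta$ is not free. It
follows that $|A|=\aleph_1$ and $\Gamma(A)=1$.

Finally, suppose that $\eta$ satisfies $2$-uniformization. By (E2) it is
enough, given integers $a_{\delta,n}$, to assign integers to the generators so
that each $w_{\delta,n}$ takes the value $a_{\delta,n}$. Starting from
$s_{\delta,0}=0$, choose $c_\delta(n)\in\{0,1\}$ and $s_{\delta,n+1}\in\Z$
recursively so that
\[
2s_{\delta,n+1}-s_{\delta,n}-c_\delta(n)=a_{\delta,n}.
\]
Take $f\colon\omega_1\to2$ and $N_\delta\in\omega$ with
$f(\eta_\delta(n))=c_\delta(n)$ for $n\ge N_\delta$. Assign $f(\nu)$ to $x_\nu$,
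assign $s_{\delta,n}$ to $y_{\delta,n}$ for $n\ge N_\delta$, and solve backwards.
\fin

\noindent{\sc Proof of Theorem \ref{main}. }
An $\aleph_1$-separable group is $\aleph_1$-free, and so are its direct
summands; hence (a) implies (b). Clearly (b) implies (c). Theorem~\ref{unif}
gives (e) from (c), and Proposition~\ref{ladder} gives (a) from (e).
Theorem~\ref{stack} with $M=\Z$ gives (d) from (c).

Lastly, let $A=\{a_\alpha:\alpha<\omega_1\}$ be as in (d). It is
$\aleph_1$-free by Corollary~\ref{stein}. So it has a countable subgroup $A_0$
such that $A/B$ is not $\aleph_1$-free for any countable subgroup
$B\supseteq A_0$. Given $A_\alpha$, we can therefore choose a countable subgroup
$A_{\alpha+1}\supseteq A_\alpha\cup\{a_\alpha\}$ with $A_{\alpha+1}/A_\alpha$
not free. Taking unions at limits, we see that $\Gamma(A)=1$, which is (c).
\fin

The answer to the question in the Introduction needs no uniformization at all.

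\begin{corollary}[Eklof, Mekler, Shelah]
In cardinality $\aleph_1$, the class of Whitehead groups differs from the class
of strongly $\aleph_1$-free groups.
\end{corollary}

\proof
Take any ladder system $\eta$ on $\lim(\omega_1)$. The group $A(\eta)$ is
strongly $\aleph_1$-free. Either it is not Whitehead, or Theorem~\ref{stack}
embeds it in a Whitehead group of cardinality $\aleph_1$ which is not strongly
$\aleph_1$-free.
\fin

\end{document}
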